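\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\osat}{ssat}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Saturation problems for convex point sets in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point set in general position in $\R^d$ is saturated if it has no $n$ points in convex position and is maximal with this property. The largest saturated sets have size superpolynomial in $n$. We prove that in every dimension $d\ge 3$ the smallest ones have linear size: there is a saturated set with at most $5n+O_d(1)$ points. The best bound previously available was the Ramsey bound $2^{O(n^{32/33}\log n)}$.

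We also solve the corresponding semisaturation problem of Dam\'asdi, Keszegh, Malec, Tompkins, Wang and Zamora exactly for all $d\ge 4$ and $n\ge d^2+2$. The answer is $n-1+\lceil (n-1)/d\rceil$, and we show that the saturation number exceeds it by a term linear in $n$.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Szekeres~\cite{ES} proved in 1935 that every large enough point set in general position contains a \emph{convex $n$-set}, that is, $n$ points in convex position. Therefore, if we add points one at a time while avoiding convex $n$-sets, we must eventually stop. The classical problem is to find out how late this can happen. In the spirit of the work of Erd\H{o}s, Hajnal and Moon~\cite{EHM} on graphs, Dam\'asdi, Keszegh, Malec, Tompkins, Wang and Zamora~\cite{DKMTWZ} asked how early it can happen, for this and for several other Ramsey-type theorems.

A set in $\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. Such a set $P$ is \emph{semisaturated} if every point $p\notin P$ for which $P\cup\{p\}$ is in general position belongs to a convex $n$-set in $P\cup\{p\}$. It is \emph{saturated} if, in addition, it contains no convex $n$-set itself. We write $\osat_{\C,d}(n)$ and $\sat_{\C,d}(n)$ for the least sizes of semisaturated and saturated sets, and $\ram_{\C,d}(n)$ for the greatest size of a saturated set. Thus
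\[\osat_{\C,d}(n)\le \sat_{\C,d}(n)\le \ram_{\C,d}(n).\]

\subsection*{Saturation}

In the plane, Suk~\cite{Suk} proved that $\ram_{\C,2}(n)=2^{n+o(n)}$, and a recent preprint~\cite{poly} reduces the error to a polynomial factor. For $d\ge3$ it is known that
\[2^{c_dn^{1/(d-1)}}\le \ram_{\C,d}(n)\le 2^{O(n^{32/33}\log n)}.\]
The lower bound is due to K\'arolyi and Valtr~\cite{KV}. The upper bound is due to Shao~\cite{Shao}, who improved the bound $2^{o(n)}$ of Pohoata and Zakharov~\cite{PZ}.

For several close relatives of this problem, saturation is no cheaper than the Ramsey bound. This is the case for monotone sequences and for posets~\cite{DKMTWZ}, and for monotone paths in ordered hypergraphs of every uniformity~\cite{DDSZ}. For convex sets, the question whether the saturation number is polynomial was raised, in the plane, in~\cite{DKMTWZ}. Dam\'asdi, Dong, Scheucher and Zeng~\cite{DDSZ} later showed that $\sat_{\C,2}(n)\le\frac78\cdot 2^{n-2}$ for $n\ge7$. For $d\ge3$ we know of no earlier upper bound other than $\ram_{\C,d}(n)$. Our main result determines the order of magnitude in all these dimensions.

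\begin{theorem}\label{thm:sat}
For every $d\ge3$ there is a constant $C_d$ such that, for all $n\ge d+2$,
\[\sat_{\C,d}(n)\le 5n+C_d.\]
\end{theorem}

In fact, we construct a set of $5n+O_d(1)$ points with no convex $n$-set to which only $O_d(1)$ points can be added, in any way, without creating one. The construction uses the third dimension, and it does not apply to the plane. In the other direction we have the following bound.

\begin{theorem}\label{thm:satlower}
For $d\ge 2$ and $n\ge d+2$,
\[\sat_{\C,d}(n)\ge \frac{d}{d-1}(n-2).\]
\end{theorem}

We have not determined the leading coefficient.

\begin{problem}
Does $\limsup_{n\to\infty}\sat_{\C,d}(n)/n$ tend to $1$ as $d\to\infty$?
\end{problem}

\subsection*{Semisaturation}

It was shown in~\cite{DKMTWZ} that $\osat_{\C,2}(n)=2n-4$ and, by Helly's theorem, that $\osat_{\C,d}(n)\ge n-1+\floor{(n-2)/d}$. So the general bound is far from the truth in the plane. We show that from dimension four on, and for large $n$, it is off by exactly one.

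\begin{theorem}\label{thm:ssat}
For $d\ge4$ and $n\ge d^2+2$,
\[\osat_{\C,d}(n)=n-1+\ceil{\frac{n-1}{d}}.\]
\end{theorem}

By Theorems~\ref{thm:satlower} and~\ref{thm:ssat}, the saturation and semisaturation numbers differ by $\Omega_d(n)$ for every $d\ge4$.

The proof of Theorem~\ref{thm:sat} starts from five short convex arcs in the plane, no two of which can both contribute much to a convex set. In space this property is fragile, since two short arcs placed generically in $\R^3$ are jointly in convex position. In Section~\ref{sec:arcs} we lift the arcs to $\R^d$ so that the largest convex subset grows only by a constant. Even a constant is too much, because a new point lengthens an arc by just one. In Section~\ref{sec:sat} we remove this excess by adding boundedly many points far from the plane of the arcs. Section~\ref{sec:ssat} contains the proof of Theorem~\ref{thm:ssat}.

Small flat clusters go back to Erd\H{o}s and Szekeres~\cite{ES2}, and perturbations on rapidly decreasing scales were used to limit convex subsets by K\'arolyi and Valtr~\cite{KV}. Both of our lower bounds refine the Helly argument of~\cite{DKMTWZ}.

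\section{Five arcs in space}\label{sec:arcs}

Fix $d\ge3$. We write the points of $\R^d$ as $z=(x,y)$, where $x=\pi(z)\in\R^2$ is the \emph{shadow} and $y\in\R^{d-2}$ is the \emph{height} of $z$. We identify $\R^2$ with the plane $y=0$.

A point $q$ of a finite set $S$ is \emph{buried} in $S$ if it lies in the interior of $\conv(S)$. Equivalently, no nonconstant affine function attains its minimum over $S$ at $q$. We call $S$ \emph{weakly convex} if it has no buried point. Sets in convex position are weakly convex. A buried point stays buried under small perturbations, so an upper bound on the sizes of the weakly convex subsets of a finite set survives every sufficiently small perturbation of that set.

For a positive integer $g$, let
\[G_g=\{-g,\dots,g\}^{d-1},\qquad K_g=|G_g|,\qquad \beta_g=2(d-1)(2g+1)^{d-2}.\]
Note that $\beta_g/K_g\to0$ as $g\to\infty$. Our first lemma says that a slightly bent grid loses almost all of its points in the presence of one point on its outer side.

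\begin{lemma}\label{lem:grid}
Let $\varphi$ be a nonzero positive semidefinite quadratic form on $\R^{d-1}$. Suppose that the points $p(w)$, $w\in G_g$, and $z$ depend on a parameter $\delta$, and that in some affine coordinates, which may depend on $\delta$, we have
\[p(w)\to(w,\varphi(w)),\qquad |z|\to\infty,\qquad z/|z|\to(0,\dots,0,-1)\]
as $\delta\to0$. Then, for small $\delta$, a weakly convex set containing $z$ contains at most $\beta_g$ of the points $p(w)$.
\end{lemma}

\begin{proof}
Otherwise there is a fixed $A\subseteq G_g$ with $|A|>\beta_g$ such that $p(A)\cup\{z\}$ is weakly convex along a sequence $\delta\to0$. The grid has $\beta_g/2$ axis-parallel lines, so some $w\in A$ has points of $A$ on both sides of it in every coordinate direction. Take a linear function of unit norm that is minimized over $p(A)\cup\{z\}$ at $p(w)$, and pass to a limit $(\xi,\zeta)\in\R^{d-1}\times\R$ of these functions. Comparing $p(w)$ with $z$ gives $\zeta\le0$.

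Hence $w'\mapsto \xi\cdot w'+\zeta\varphi(w')$ is a concave polynomial. On each axis-parallel line through $w$, its value at $w$ is at most its values at two points on opposite sides of $w$. So it is constant on each of these lines. Since $\varphi$ is positive on some coordinate vector, we get $\zeta=0$, and then $\xi=0$, a contradiction.
\end{proof}

We call a set \emph{balanced} if the origin of $\R^{d-2}$ is in the interior of the convex hull of its heights.

\begin{obs}\label{obs:thin}
Let $W$ be a finite balanced set, and let $x_0$ be interior to a triangle $x_1x_2x_3$ in $\R^2$. If $y_0,\dots,y_3$ are small enough, then $(x_0,y_0)$ is buried in $W\cup\{(x_i,y_i):0\le i\le3\}$.
\end{obs}

Indeed, it suffices to check this when all $y_i$ are zero. An affine function minimized at $x_0$ is then constant on $\R^2$, so it depends only on the height. As $W$ is balanced, it is constant.

For $a\in\mathbb Z_5$, let $u_a=(\cos 72a^\circ,\sin 72a^\circ)$, and let $v_a$ be $u_a$ rotated counterclockwise by $90^\circ$. Put
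\[c_a=u_a+4v_a,\qquad h_a(x)=1-x\cdot u_a.\]
We also regard $h_a$ as a function on $\R^d$ that does not depend on the height. The points $c_a$ form a regular pentagon of circumradius $\sqrt{17}$. The open set $\Pi=\{x\in\R^2: h_a(x)>0\text{ for all }a\}$ is a regular pentagon of circumradius less than $1.3$. From $h_a(c_{a+k})=1-\cos72k^\circ+4\sin72k^\circ$ we obtain
\begin{equation}\label{eq:signs}
h_a(c_a)=0,\qquad h_a(c_{a+1}),\,h_a(c_{a+2})>0,\qquad h_a(c_{a-1}),\,h_a(c_{a-2})<0.
\end{equation}

\begin{construction}\label{con:arcs}
Let $g=9(d-1)$, $K=K_g$ and $\beta=\beta_g$, so that $K\ge9\beta$. The linear function $\lambda(w)=\sum_i(2g+1)^{i-1}w_i$ maps $G_g$ onto $K$ consecutive integers. Given $m\ge3$, put $L=\ceil{m/K}$, and take $\delta>0$ and $\eps_1>\dots>\eps_L>0$. For $a\in\mathbb Z_5$, $1\le\ell\le L$ and $w\in G_g$, consider the point
\[\bigl(c_a+sv_a-s^2u_a,\ \eps_\ell(w_2,\dots,w_{d-1})\bigr),\qquad\text{where } s=\delta(\lambda(w)+\ell K).\]
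We say that this point is on arc $a$ and at level $\ell$. Let $X_a$ consist of any $m$ of the points on arc $a$, and let $X=\bigcup_aX_a$.
\end{construction}

The shadows of the points on one arc are distinct points of a parabola. For small $\delta$ they have the following two properties.
\begin{itemize}
\item[(X1)] For each $q\in\pi(X_a)$, some affine function on $\R^2$ vanishes at $q$ and is positive on the rest of $\pi(X_a)$. These functions tend to $h_a$ as $\delta\to0$.
\item[(X2)] Take three points of $\pi(X_a)$ and one point of $\pi(X_{a-1}\cup X_{a-2})$. Then the middle one of the first three is interior to the triangle spanned by the other three points.
\end{itemize}
For (X1) use the tangents of the parabola. Property (X2) follows from~\eqref{eq:signs}.

\begin{lemma}\label{lem:arcs}
Let $C=5K+8$. If $\delta$ is small enough, $\eps_1$ is arbitrary, and each further $\eps_\ell$ is small enough in terms of the previous choices, then every weakly convex subset of $X$ has at most $m+C$ points.
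\end{lemma}

\begin{proof}
First consider a single level $\ell$. Rescaling the heights, we may assume that $\eps_\ell=1$. Use the coordinates $(x-c_a)\cdot v_a/\delta$, $y$ and $h_a(x)/\delta^2$. After a further affine change, which is independent of $\delta$ and preserves the direction of the last axis, the points of arc $a$ at this level become $(w,\lambda(w)^2)$. For a point of the same level on arc $a-1$ or $a-2$, the first $d-1$ coordinates are $O(1/\delta)$. Its last coordinate is negative and of order $1/\delta^2$, by~\eqref{eq:signs}. So Lemma~\ref{lem:grid} applies.

Every pair of arcs has the form $\{a,a-1\}$ or $\{a,a-2\}$. Thus a weakly convex subset of one level has more than $\beta$ points on at most one arc. If the subset is not balanced, then its heights lie in a closed halfspace bounded by a hyperplane through the origin. By the central symmetry of the grid, it then has at most $(K+\beta)/2$ points on each arc. Its size is therefore at most $(K+\beta)/2+4\beta\le K$.

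Now choose $\eps_{\ell+1}$ so small that Observation~\ref{obs:thin} applies to every balanced subset of level $\ell$ and all points of later levels. Let $S\subseteq X$ be weakly convex. If no level of $S$ is balanced, then $|S|\le LK$. Otherwise let $\ell$ be its first balanced level. Among the points of $S$ at later levels, no shadow is interior to a triangle of three other shadows. By (X2), at most one arc contains more than two of these points. Hence
\[|S|\le(\ell-1)K+5K+(L-\ell)K+8\le m+C.\qedhere\]
\end{proof}

The last lemma of this section is planar. It deals with a new point whose shadow is close to $c_a$. We use $(x-c_a)\cdot v_a$ as the abscissa and $h_a(x)$ as the ordinate. The vectors $c_{a-1}-c_a$ and $c_{a-2}-c_a$ point downwards and are not parallel. Choose narrow closed convex cones $\Gamma_1$ and $\Gamma_2$ containing them in their respective interiors, so that the double cones $\Gamma_k\cup-\Gamma_k$ meet only at the origin. Choose $\theta>0$ so that neither double cone contains a nonzero vector whose slope is in $[-\theta,\theta]$. We call vectors with such slopes \emph{flat}.

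\begin{lemma}\label{lem:local}
Let $q_1,\dots,q_m$, where $m\ge3$, lie in this order on the graph of a strictly convex function. Suppose that any two of their ordinates differ by less than $\theta/3$ times the least gap between their abscissas. Let $x$ be on no line $q_iq_j$, and put $A=\{x,q_1,\dots,q_m\}$. Let $W^+,W^-,V^1,V^2$ be finite sets disjoint from $A$ such that
\begin{itemize}
\item all vectors from $A$ to $W^+$ point to the right and have slope in $(\theta/3,\theta)$;
\item all vectors from $A$ to $W^-$ point to the left and have slope in $(-\theta,-\theta/3)$;
\item all vectors from $A$ to $V^k$ lie in $\Gamma_k$, for $k=1,2$.
\end{itemize}
Then either all points of $A$ are vertices of $\conv(A\cup W^\pm)$ for one choice of the sign, or there are $i\neq j$ and $k$ such that $x,q_i,q_j$ are vertices of $\conv(\{x,q_i,q_j\}\cup V^k)$.
\end{lemma}

\begin{proof}
The complement of $\Gamma_k\cup-\Gamma_k$ consists of two open cones, a left one and a right one. Write $p\prec_kp'$ if $p'-p$ is in the right one. Any two distinct points are comparable for some $k$. If their difference is flat, then both orders agree with the order of the abscissas.

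Call a triple $p,p',p''$ of points of $A$ \emph{good} if $p\prec_kp'\prec_kp''$ for some $k$ and the path $pp'p''$ turns clockwise. In that case $V^k$ lies strictly to the right of the directed lines $pp'$ and $p'p''$. So both segments are edges of $\conv(\{p,p',p''\}\cup V^k)$. A good triple must contain $x$, and it yields the second conclusion. Assume from now on that there is none. Let $L_i$ be the line $q_iq_{i+1}$. Note that $W^+$ and $W^-$ lie above every $L_i$.

The point $x$ is not below both $L_{i-1}$ and $L_i$. Otherwise $x,q_i,q_{i+1}$ is good if $x\prec_kq_i$, and $q_{i-1},q_i,x$ is good if $q_i\prec_kx$. Over a fixed abscissa, the ordinates of $L_1,\dots,L_{m-1}$ form a unimodal sequence. It follows that $x$ is below at most one $L_i$.

Also, $x\notin\conv\{q_1,\dots,q_m\}$. Otherwise let $q_i$ be nearest to $x$ in abscissa. Then $x-q_j$ is flat for all $j\ne i$, and also for $j\in\{1,m\}$. If $q_i\prec_kx$, then $i<m$ and $q_i,x,q_{i+1}$ is good. If $x\prec_kq_i$, then $i>1$ and $q_{i-1},x,q_i$ is good.

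Let $M^+$ be the line of slope $\theta$ through $q_1$, and $M^-$ the line of slope $-\theta$ through $q_m$. The points $q_2,\dots,q_m$ and the set $W^+$ lie below $M^+$. The symmetric statement holds for $M^-$.

Suppose first that $x$ is above every $L_i$. Then all the $q_i$ are vertices of $\conv(A\cup W^\pm)$ for both signs. If $x$ is strictly above $M^+$ or $M^-$, then it is a vertex for the corresponding sign. If not, then $x-q_1$ and $q_m-x$ are flat and point to the right. Since $x\notin\conv\{q_1,\dots,q_m\}$, it is above the segment $q_1q_m$. So $q_1,x,q_m$ is good, a contradiction.

Suppose finally that $x$ is below exactly one $L_i$. By symmetry we may assume that $i\ne m-1$. Then $x$ is a vertex of $\conv(A\cup W^+)$, and $q_jq_{j+1}$ is an edge for every $j\neq i$. It remains to consider $q_1$ when $i=1$. If $x$ is strictly below $M^+$, then this line shows that $q_1$ is a vertex. If not, then $q_1-x$ is flat and points to the right. So $x,q_1,q_2$ is good, a contradiction.
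\end{proof}

\section{Saturation of convex point sets}\label{sec:sat}

We represent $z\in\R^d$ by the ray spanned by $(1,z)$. The rays spanned by nonzero vectors $(t,z)$ with $t\ge0$ form a compactification $\overline{\R^d}$, which is a closed hemisphere. An affine function extends to a linear function of $(t,z)$, so its sign is defined on $\overline{\R^d}$. If it is positive on a compact subset of $\overline{\R^d}$, then so is every function with nearly the same coefficients. Segments and triangles in $\overline{\R^d}$ are defined by nonnegative linear combinations.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Since $\ram_{\C,d}(n)$ is finite, we may assume that $n$ is large. Our set will be $X\cup T$, where $X$ comes from Construction~\ref{con:arcs} and $T$ depends only on $d$. The set $T$ consists of several parts, each designed for one or two of the arcs and for one region of space.

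\medskip\noindent\emph{Patterns.}
A \emph{pattern} consists of an index $b\in\mathbb Z_5$, a set $I$ of one or two indices containing $b$, a \emph{target} $x_*\in\overline{\R^2}$ and an \emph{anchor} $o\in\R^2$, such that
\begin{itemize}
\item[(P1)] $|o-c_b|<1/10$ and $h_b(o)>0$;
\item[(P2)] the possibly degenerate triangle spanned by $o,c_b,x_*$ contains no $c_f$ with $f\notin I$;
\item[(P3)] the function $x\mapsto100+2o\cdot x-|o|^2$ is positive at $x_*$.
\end{itemize}
By (P1), the function in (P3) is positive whenever $|x|\le\sqrt{17}$. We divide the points $z_*\in\overline{\R^d}$ into three types, and assign patterns to those of the last two types.

\smallskip
\emph{Type A: $z_*\notin\overline{\R^2}$ or $z_*\in\Pi$.} Choose a linear map $\Lambda\colon\R^{1+d}\to\R^{1+2}$ that is the identity on the subspace $y=0$ and sends $z_*$ to a ray representing a point of $\Pi$. Such a map exists, because a vector outside this subspace may be sent anywhere.

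\smallskip
\emph{Type B: $z_*\in\overline{\R^2}\setminus\Pi$, and $z_*$ is none of the $c_a$.} The linear extensions of the five functions $h_a$ sum to $5t$, and they do not all vanish at $z_*$. So some, but not all, of them are positive at $z_*$. Choose $b$ with $h_b(z_*)>0\ge h_{b+1}(z_*)$. Inside the segment from $c_b$ to $z_*$ we have $h_b>0>h_{b+1}$. By~\eqref{eq:signs}, this segment contains no $c_f$ with $f\ne b$.

Take $I=\{b\}$ and $x_*=z_*$. Choose $o$ off the line $c_bx_*$, with $h_b(o)>0$, and so close to $c_b$ that (P1) and (P2) hold. To check (P3), note that $\{h_b\ge0\ge h_{b+1}\}$ is the cone generated by $v_b$ and $v_{b+1}$ with its apex at a vertex of $\Pi$. We have $c_b\cdot v_b=4$ and $c_b\cdot v_{b+1}=4\cos72^\circ-\sin72^\circ>1/4$. Thus $o\cdot v_b$ and $o\cdot v_{b+1}$ are positive, and (P3) follows. Let $\omega$ be an affine function of the shadow that vanishes at $c_b$ and $o$ and is positive at $x_*$.

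\smallskip
\emph{Type C: $z_*=c_a$.} We take four patterns with target $c_a$. Two of them have $b=a$, $I=\{a\}$ and anchors $o^\pm=c_a+\rho(\pm v_a-\frac{\theta}{2}u_a)$, where $\rho>0$ is small. For $k=1,2$ we also take a pattern with $b=a-k$ and $I=\{b,a\}$. Its anchor $o^k$ satisfies (P1), and is so close to $c_b$ that (P2) holds and $o^k-c_a$ is interior to $\Gamma_k$.

\medskip\noindent\emph{Poles.}
Let $e_0,\dots,e_{d-2}$ be unit vectors forming a regular simplex centered at the origin of $\R^{d-2}$. A pattern has $d-1$ \emph{poles} $p_i$, each with a \emph{main function} $F_i$, given by
\[p_i=\bigl(o,(100+|o|^2)e_i\bigr),\qquad F_i(x,y)=100+2o\cdot x-|o|^2-e_i\cdot y.\]
The function $F_i$ vanishes at $p_i$. It is positive at the other poles of the pattern, at $c_b$ and at $x_*$. If $p_i'$ is the $i$-th pole of a pattern with anchor $o'$, then
\begin{equation}\label{eq:exclusive}
F_i(p_i')=-|o-o'|^2.
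\end{equation}

For each $f\notin I$ there is also an affine function that vanishes at $p_0$, is positive at $p_1,\dots,p_{d-2}$, $c_b$ and $x_*$, and is negative at $c_f$. Indeed, otherwise linear programming duality gives a relation
\[\alpha_0p_0+\dots+\alpha_{d-2}p_{d-2}+\mu c_b+\mu'x_*=\kappa c_f\]
between the representing vectors, in which the coefficients other than $\alpha_0$ are nonnegative and not all zero. The heights show that all the $\alpha_i$ are equal. So the left side is a nontrivial nonnegative combination of $o$, $c_b$ and $x_*$. Such a combination is nonzero, and this contradicts (P2).

We call these functions \emph{guards}. Repeating one of them if $|I|=2$, and perturbing them, we may assume that each pattern has exactly four guards and that no two of its five functions at $p_0$ are proportional.

\medskip\noindent\emph{A finite cover.}
Give each $z_*\in\overline{\R^d}$ a compact neighborhood $N$ with the following properties.
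\begin{itemize}
\item For type A, we have $\Lambda(N)\subset\Pi$.
\item For types B and C, all main functions and guards of the patterns of $z_*$ are positive on $N$.
\item For type B, the functions $h_b$ and $\omega$ are positive on $N$.
\item For type C, the set $N$ is bounded, and $h_{a-1}$ and $h_{a-2}$ are positive on it. The vectors from $\pi(N)$ to $o^\pm$ satisfy the conditions on $W^\pm$ in Lemma~\ref{lem:local}. The vectors from $\pi(N)$ to $c_{a-k}$ and to $o^k$ are interior to $\Gamma_k$.
\end{itemize}
Keep finitely many of these neighborhoods that cover $\overline{\R^d}$, and number their patterns $1,\dots,J$. All the inequalities required above are strict and hold on compact sets. We may therefore move the anchors slightly, together with their poles and functions, and assume that they are distinct.

\medskip\noindent\emph{The set $T$.}
With $C$ as in Lemma~\ref{lem:arcs}, choose $g_1$ and then $g_2$ so large that
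\begin{equation}\label{eq:sizes}
K_{g_1}-C>\beta_{g_1},\qquad J(\beta_{g_2}+4K_{g_1})<K_{g_2}-C.
\end{equation}
Let $F$ be a guard or a main function at a pole $p$, and let $g$ be $g_1$ or $g_2$, respectively. Let $\nu$ be the unit vector in the direction of the gradient of $F$, and identify $\nu^\perp$ isometrically with $\R^{d-1}$. For $\eta>0$, the \emph{cap} of $F$ is
\[\left\{p+\eta\,\frac{\eta w-\nu}{\sqrt{1+\eta^2|w|^2}}\ :\ w\in G_g\right\}.\]
If a pattern has $|I|=2$, then we delete two points from the cap of its function $F_0$. Let $T_j$ be the union of the caps of pattern $j$, and let $T=\bigcup_jT_j$. Put $\tau=(d-1)K_{g_2}+4K_{g_1}$. For small $\eta$ the caps are disjoint. So $|T_j|=\tau$ if $|I|=1$, and $|T_j|=\tau-2$ if $|I|=2$.

Fix small balls around the poles and around the points $c_f$, on which all the strict inequalities established above for these points persist. Then fix $\eta$ so small that the following hold.
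\begin{itemize}
\item[(T1)] For each $q\in T_j$, some affine function vanishes at $q$ and is positive on $T_j\setminus\{q\}$, on the neighborhood $N$ belonging to pattern $j$, and on the balls around the points $c_f$ with $f\in I$.
\item[(T2)] Suppose that a weakly convex set meets the ball around the $i$-th pole of one pattern. Then it has at most $\beta_{g_2}$ points in the cap of $F_i$ of any other pattern. If it meets the ball around $c_f$, then it has at most $\beta_{g_1}$ points in the cap of any guard chosen for $f$.
\item[(T3)] A subset of $T$ that contains a point at an $i$-th pole for every $i$ is balanced.
\item[(T4)] The strict inequalities required of an anchor also hold for all points of the corresponding set $\pi(T_j)$. For type B, moreover, $\max_{T_j}\omega<\inf_{N\cap\R^d}\omega$.
\end{itemize}
For (T1), note that the caps at $p$ lie on the sphere of radius $\eta$ around $p$. The tangent hyperplanes at the points of the cap of $F$ tend to $\{F=0\}$ as $\eta\to0$. For (T2), put the origin at $p-\eta\nu$, and divide the coordinates in $\nu^\perp$ by $\eta^2$ and the coordinate along $\nu$ by $\eta^3$. Then Lemma~\ref{lem:grid} applies with $\varphi(w)=|w|^2/2$, for any choice of points $z$ from a compact subset of $\R^d$ on which $F<0$. The balls in question are such sets, by~\eqref{eq:exclusive} and the choice of the guards. Properties (T3) and (T4) hold because the caps tend to their poles.

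\medskip\noindent\emph{The set $P$.}
Put $m=n-1-\tau$, and take $X$ as in Lemma~\ref{lem:arcs}. We choose $\delta$ very small in terms of $m$ and everything fixed so far, and $\eps_1$ very small in terms of $\delta$. In particular, $X_f$ lies in the ball around $c_f$, and Observation~\ref{obs:thin} applies to every balanced subset of $T$ and all points of $X$.

\begin{claim}\label{cl:free}
Every weakly convex subset of $X\cup T$ has at most $m+\tau$ points.
\end{claim}

\begin{proof}
Suppose that $S$ is weakly convex and $|S|>m+\tau$. By Lemma~\ref{lem:arcs}, we have $|S\cap T|>\tau-C$. Let $S_i$ be the part of $S$ in the caps at the $i$-th poles of all the patterns. Put $\tau_0=K_{g_2}+4K_{g_1}$ and $\tau_i=K_{g_2}$ for $i\ge1$, so that $\sum_i\tau_i=\tau$.

If $S_i$ is contained in a single $T_j$, then $|S_i|\le\tau_i$. If not, then (T2) and~\eqref{eq:sizes} give $|S_i|\le J(\beta_{g_2}+4K_{g_1})<\tau_i-C$. Since $|S\cap T|>\tau-C$, every $S_i$ has more than $\tau_i-C$ points and belongs to a single pattern. By (T3), the set $S\cap T$ is balanced.

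Consider the pattern to which $S_0$ belongs. The cap of each of its guards contains more than $K_{g_1}-C>\beta_{g_1}$ points of $S$. By (T2), the set $S$ avoids $X_f$ for all $f\notin I$. If $|I|=1$, then $|S|\le m+\tau$, a contradiction. If $I=\{b,a\}$, then $|S\cap T|\le\tau-2$, so $|S\cap(X_a\cup X_b)|\ge m+3$. Thus $S$ contains three points of $X_a$ and a point of $X_b$, where $b\in\{a-1,a-2\}$. By (X2) and Observation~\ref{obs:thin}, it has a buried point, again a contradiction.
\end{proof}

Let $P$ be a set in general position obtained from $X\cup T$ by a sufficiently small perturbation. We keep the names of its parts. By Claim~\ref{cl:free}, it contains no convex $n$-set.

\begin{claim}\label{cl:extend}
If $Q\supseteq P$ is a finite set in general position with no convex $n$-set, then $|Q\setminus P|$ is bounded by a constant depending only on $d$.
\end{claim}

\begin{proof}
A small perturbation of $Q\setminus P$ does not change which subsets are in convex position. So we may assume that no point of $Q\setminus P$ has its shadow on a line through two points of $\pi(X)$. We may also assume that, for each of the finitely many maps $\Lambda$, any three points of $Q\setminus P$ have linearly independent images. Let $N$ be a member of the cover.

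Suppose that $N$ has type B, with pattern $j$, and that $z\in N\cap(Q\setminus P)$. The set $T_j\cup X_b\cup\{z\}$ has $\tau+m+1=n$ points. The points of $T_j$ are vertices of its convex hull by (T1). The points of $X_b$ are vertices by (X1), since $h_b$ is positive on the compact set $N\cup T_j$ and $\delta$ is small. Finally, $z$ is the unique maximizer of $\omega$, by (T4) and since $\omega(c_b)=0$. This is a convex $n$-set, so no such $z$ exists.

Suppose that $N$ has type C, with target $c_a$, and that $z\in N\cap(Q\setminus P)$. Let $j^\pm$ and $j^k$ be the patterns with anchors $o^\pm$ and $o^k$. Apply Lemma~\ref{lem:local} to the points of $\pi(X_a)$ and to
\[x=\pi(z),\qquad W^\pm=\pi(T_{j^\pm}),\qquad V^k=\pi(X_{a-k}\cup T_{j^k}).\]
The conditions on directions follow from the choice of $N$ and from (T4), since $X_a\subset N$. The condition on ordinates holds because they are $O(\delta^2)$, while the gaps between the abscissas have order $\delta$.

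In the first outcome of the lemma, consider $T_{j^\pm}\cup X_a\cup\{z\}$. In the second, consider $T_{j^k}\cup X_{a-k}\cup\{z\}$ together with the two points of $X_a$ given by the lemma. Either set has $n$ points. The lemma shows that $z$ and the points from $X_a$ are vertices, and (T1) does the same for the points from $T$. In the second outcome, the points of $X_{a-k}$ are vertices by (X1), as $h_{a-k}$ is positive on $N\cup T_{j^k}$. Again no such $z$ exists.

Finally, let $N$ have type A. We show that it contains at most $\ram_{\C,2}(5\tau+1)$ points of $Q\setminus P$. Otherwise the images under $\Lambda$ of some $5\tau+1$ of them form a convex polygon in $\Pi$. For each vertex of this polygon, take an affine function with unit gradient that vanishes there and is positive at the other vertices. The pentagon spanned by the $c_b$ has inradius greater than $3.3$, so this function exceeds $2$ at some $c_b$. Choose $\tau+1$ vertices with the same $b$.

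As $\eps_1$ is small, $\Lambda(X_b)$ is a very small perturbation of $\pi(X_b)$. Hence the functions of the chosen vertices are positive on $\Lambda(X_b)$. Also, (X1) holds for $\Lambda(X_b)$, and $h_b$ is positive on the compact set $\Lambda(N)$. So the chosen vertices and $\Lambda(X_b)$ form a convex $n$-gon. Composing the supporting functions with $\Lambda$ shows that the corresponding $n$ points of $Q$ are in convex position, a contradiction.

The cover and $\tau$ depend only on $d$, so the claim follows.
\end{proof}

Add points to $P$ for as long as the set stays in general position and has no convex $n$-set. By Claim~\ref{cl:extend}, this process stops at a saturated set of size $5m+|T|+O_d(1)\le5n+C_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:satlower}]
Let $P$ be saturated, and write $|P|=n-1+r$ with $r\ge0$. It suffices to show that $|P|\le dr+d$, since this rearranges to the stated bound. Suppose that $|P|\ge dr+d+1$.

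Let $q$ be a vertex of $\conv(P)$. Project $P\setminus\{q\}$ from $q$ onto a hyperplane separating it from $q$. The image is in general position in this hyperplane. Any $d$ of its $(n-2)$-subsets share at least $|P|-1-dr\ge d$ points, so their convex hulls have a common interior point. By Helly's theorem in dimension $d-1$, the convex hulls of all its $(n-2)$-subsets have a common interior point.

Hence there are points $p$ arbitrarily close to $q$, with $P\cup\{p\}$ in general position, that are interior to $\conv(S)$ for every $(n-1)$-set $S\subseteq P$ containing $q$. Since $P$ is saturated, $S\cup\{p\}$ is a convex $n$-set for some $S\subseteq P$, and necessarily $q\notin S$. If $p$ is close enough to $q$, then general position implies that $S\cup\{q\}$ is a convex $n$-set as well. This is a contradiction.
\end{proof}

\section{Semisaturation of convex point sets}\label{sec:ssat}

\begin{proof}[Proof of Theorem~\ref{thm:ssat}]
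Put $m=n-1$. We begin with the construction. Identify $\R^d$ with the hyperplane $\sum_ix_i=1$ in $\R^{d+1}$, so that $\overline{\R^d}$ consists of the rays on which $\sum_ix_i\ge0$. In this section $e_0,\dots,e_d$ is the standard basis, and indices are taken modulo $d+1$. Let $\gamma=1/(d-2)<1$, and define
\[W_i=\{z\in\R^{d+1}: z_j+\gamma z_{i+1}\le0\text{ for all }j\notin\{i,i+1\}\}.\]
We will place a short arc at each $e_i$. A new point can hide points of this arc only if it is in or near $W_i$.

\begin{claim}\label{cl:wedges}
If $i\ne k$, $z\in W_i\cap W_k$ and $\sum_jz_j\ge0$, then $z=0$.
\end{claim}

\begin{proof}
Put $u=z_{i+1}$ and $v=z_{k+1}$. If $u=v=0$, then all coordinates of $z$ are nonpositive and we are done.

Suppose that $k=i+1$; the case $i=k+1$ is symmetric. Then $z_i\le-\gamma v$ and $v\le-\gamma u$. Each of the $d-2$ coordinates other than $z_i,u,v$ is at most $-\gamma\max(u,v)$. Therefore
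\[0\le u+(1-\gamma)v-\max(u,v).\]
This forces $v\ge0$, hence $u\le0$. The inequality now reads $0\le u-\gamma v$, so $u=v=0$.

Otherwise $i,i+1,k,k+1$ are distinct. Both $z_i$ and $u$ are at most $-\gamma v$, and both $z_k$ and $v$ are at most $-\gamma u$. The other $d-3$ coordinates are at most $-\gamma\max(u,v)$. Since $(d-3)\gamma=1-\gamma$, we get
\[0\le(1-\gamma)\bigl(u+v-\max(u,v)\bigr).\]
Thus $u,v\ge0$, and $v\le-\gamma u$ gives $u=v=0$.
\end{proof}

Consider the parabolas $q_i(s)=e_i+sa_i+s^2b_i$ in our hyperplane, where
\[a_i=e_{i+1}+\gamma e_i-\gamma\sum_{j\notin\{i,i+1\}}e_j,\qquad b_i=e_{i+1}-e_i.\]
Let $\mathcal F_i$ be the set of linear combinations, with all coefficients positive, of the $d-1$ functions $z_j+\gamma z_{i+1}$ defining $W_i$. Every $f\in\mathcal F_i$ vanishes at $e_i$ and $a_i$, and is positive at $b_i$ and at all $e_k$ with $k\ne i$. So $f(q_i(s))=f(b_i)s^2$. For small $s_0$, changing the coefficients of $f$ by $O(|s_0|)$ gives a function equal to $f(b_i)(s-s_0)^2$ on the parabola.

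For every $z\in\overline{\R^d}$ there is an index $i$ such that $z\notin W_k$ for all $k\ne i$, and $z$ is outside the cone generated by $\{e_k:k\ne i\}$. Indeed, if $z\in W_i$, then this $i$ works, by Claim~\ref{cl:wedges} and since the functions in $\mathcal F_i$ are nonpositive at $z$. If $z$ is in no $W_i$, then any $i$ with $z_i\ne0$ works. Consequently, for each $k\neq i$ some $f_k\in\mathcal F_k$ is positive at $z$. There is also a linear function that is negative at $z$ and positive at all $e_k$ with $k\ne i$. These functions keep their signs on a compact neighborhood of $z$, and finitely many such neighborhoods cover $\overline{\R^d}$.

Let $A_i$ be a set of at most $\ceil{m/d}$ points $q_i(s)$ with very small $s$, chosen so that $\sum_i|A_i|=m+\ceil{m/d}$. This is possible because $m\le d\ceil{m/d}$. Perturb all the points very slightly into general position. For any $p\in\R^d$, take a neighborhood containing $p$ and its index $i$. The functions above show that $p$ is outside the convex hull of $\bigcup_{k\ne i}A_k$, and that $\{p\}\cup\bigcup_{k\ne i}A_k$ is in convex position. This set has at least $m+1=n$ points. Hence $\bigcup_iA_i$ is semisaturated.

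\medskip
We turn to the lower bound. Put $r=\ceil{m/d}-1$, so that $r\ge d$ and $m\ge dr+1$. Suppose that $P$ is semisaturated and $|P|\le m+r$. Adding points preserves semisaturation, so we may assume that $|P|=m+r\ge(d+1)r+1$.

The interiors of the convex hulls of the $m$-subsets of $P$ have no common point, since a generic common point would belong to no convex $n$-set. Among the open halfspaces defining these interiors, choose a minimal family $\{f_j>0\}$, $0\le j\le k$, with empty intersection. By linear programming duality and minimality, we can scale the $f_j$ so that their sum is a nonpositive constant, and their gradients span a space of dimension $k$. In particular, $1\le k\le d$.

Each set $B_j=P\cap\{f_j<0\}$ has at most $r$ points. So at least $(d-k)r+1$ points of $P$ are in no $B_j$. At these points all the $f_j$ must vanish. Thus $\sum_jf_j=0$, and the points lie in a flat of dimension $d-k$. By general position there are at most $d-k+1$ of them. As $r\ge2$, it follows that $k=d$, that the $f_j$ have a unique common zero $z\in P$, and that $B_0,\dots,B_d$ partition $P\setminus\{z\}$ into sets of size $r$.

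If points $p_0,\dots,p_d$ satisfy $f_i(p_j)\ge0$ for all $i\ne j$, then
\begin{equation}\label{eq:markov}
z\in\conv\{p_0,\dots,p_d\}.
\end{equation}
Indeed, the matrix $M=(f_i(p_j))$ has nonnegative off-diagonal entries and zero column sums. Adding a small positive multiple of $M$ to the identity gives a column-stochastic matrix, which fixes a probability vector. All the $f_i$ vanish at the corresponding convex combination of the $p_j$.

In particular, by general position, $z$ is interior to every simplex with one vertex in each $B_j$. Since $|B_0|\ge d$, we can choose $p$ in the interior of $\conv(B_0\cup\{z\})$, with $P\cup\{p\}$ in general position, and so close to $z$ that it is interior to all these simplices. Let $S\cup\{p\}$ be a convex $n$-set, where $S\subseteq P$. Then $S$ is disjoint from some $B_j$, and counting gives $S=P\setminus B_j$. If $j\ne0$, then $p$ is interior to $\conv(S)$. If $j=0$, then $z\in S$ and $f_i(p)\ge0$ for all $i\ne0$. Applying~\eqref{eq:markov} to $p$ and one point from each of $B_1,\dots,B_d$ shows that $z$ is not a vertex of $\conv(S\cup\{p\})$. Both cases are impossible, so $\osat_{\C,d}(n)\ge m+r+1=m+\ceil{m/d}$.
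\end{proof}

\end{document}
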